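# Polynomial Time and Polynomial Length: A Short Proof by Majority Vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez, Graça and Pouly showed that polynomial time coincides with polynomial length for solutions of polynomial differential equations with rational coefficients. We give a short, self-contained proof of both of their main theorems.

**Real functions.** We write down one explicit system. It restarts a simulated Turing machine again and again, and asks it only whether the current output is too small or too large. The output moves in the indicated direction at an exponentially decreasing speed. Some runs fail, but most succeed, and this forces convergence. The coefficients are rational from the start.

**Languages.** The construction works on arbitrary domains, so the characterizations of P and FP follow as corollaries.

## 1 Introduction

### 1.1 Implicit complexity

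Implicit complexity describes complexity classes without referring to machines. Bournez, Graça and Pouly [BGP17] found such a description of P that is entirely continuous. A language is in P exactly when a polynomial ordinary differential equation (ODE), started on an encoding of the word, reaches a decision after its solution has travelled a polynomial distance. Distance is used because, unlike the time variable, it does not change when the curve is reparametrized.

### 1.2 Analog computers

Polynomial ODEs also describe Shannon's General Purpose Analog Computer [Sha41]. The second theorem of [BGP17] says that, with length as the cost, this model efficiently computes the same real functions as Turing machines do.

The original proof occupies a 76-page article and rests on three companion papers [BGP16, BGP17b, PG16]. Our aim is a proof that can be checked in one sitting, and we use no result from those papers. We rely only on textbook facts: existence and uniqueness for real and complex ODEs, Grönwall's inequality, Cauchy's estimates, and the simulation of a tape by two stacks.

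## 2 Results and discussion

### 2.1 Our results

We write $\|\cdot\|$ for the maximum norm and $\operatorname{len}_y(t)=\int_0^t\|y'\|$ for the length of a curve. The symbol $\operatorname{poly}$ stands for a polynomial that may depend on the function, language or system under study, but not on its input.

Let $\Gamma=\{0,\dots,k-2\}$. A word $w\in\Gamma^*$ is encoded by $\psi(w)=\big(\sum_i w_ik^{-i},\,|w|\big)$, so that $\|\psi(w)\|=|w|$. Definitions 2.1 and 2.3 and Theorems 2.2 and 2.4 are those of [BGP17].

**Definition 2.1 (Discrete recognizability).** A language $\mathcal L\subseteq\Gamma^*$ is *poly-length-analog-recognizable* if there are polynomial maps $p,q$ with rational coefficients and a polynomial $\Lambda$ with the following property. For each word $w$, the solution of $y(0)=q(\psi(w))$, $y'=p(y)$ exists on $[0,\infty)$, and:

- once $|y_1|\ge1$, this stays true; ▸ *no retraction*
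- if $\operatorname{len}_y(t)\ge\Lambda(|w|)$, then $y_1(t)\ge1$ when $w\in\mathcal L$, and $y_1(t)\le-1$ otherwise; ▸ *answer*
- $\operatorname{len}_y(t)\ge t$ for all $t$. ▸ *no stalling*

**Theorem 2.2 (Characterization of P).** *A language is in* P *if and only if it is poly-length-analog-recognizable.*

**Definition 2.3 (Poly-length computability).** Let $D\subseteq\mathbb R^m$. A function $f:D\to\mathbb R^{m'}$ is *poly-length-computable* if there are polynomial maps $p,q$ with rational coefficients and a polynomial $\Lambda$ with the following property. For each $x\in D$, the solution of $y(0)=q(x)$, $y'=p(y)$ exists on $[0,\infty)$, and:

- if $\mu\ge0$ and $\operatorname{len}_y(t)\ge\Lambda(\|x\|,\mu)$, then $\|y_{1..m'}(t)-f(x)\|\le e^{-\mu}$; ▸ *convergence*
- $\operatorname{len}_y(t)\ge t$ for all $t$. ▸ *no stalling*

**Theorem 2.4 (Equivalence with Computable Analysis).** *A continuous function $f:[a,b]\to\mathbb R$ is polynomial-time computable if and only if it is poly-length-computable. The endpoints may be arbitrary reals.*

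We obtain both theorems from a statement about arbitrary domains. Extensions of this kind are mentioned in a remark of [BGP17].

**Definition 2.5 (Polynomial time).** An *oracle* for $x\in\mathbb R^m$ answers a unary query $j$ with a point of $2^{-j}\mathbb Z^m$ within $2^{-j}$ of $x$. A function $f:D\to\mathbb R^{m'}$ is *polynomial-time computable* if some Turing machine, given $n$ and any oracle for any $x\in D$, outputs a dyadic vector within $2^{-n}$ of $f(x)$ in time $\operatorname{poly}(\|x\|,n)$.

On a compact interval this is the usual definition [Ko91].

**Theorem 2.6 (Arbitrary domains).** *A function $f:D\to\mathbb R^{m'}$ is poly-length-computable if and only if it is polynomial-time computable and $\|f(x)\|\le\operatorname{poly}(\|x\|)$.*

Theorem 2.4 is the case $D=[a,b]$.

Our direct directions produce rational coefficients and satisfy the stronger condition $\|y'\|\ge1$. Our reverse directions allow any polynomial-time computable coefficients. The theorems therefore hold over every field between $\mathbb Q$ and the polynomial-time computable reals, which covers the refined versions in [BGP17].

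### 2.2 Idea of the proof

The hard direction goes from machines to ODEs, and it faces three obstacles:

- A continuous system cannot extract the digits of every real input.
- The simulation has finite precision, so it is rerun with more and more precision. Yet the output must be accurate at all late times, even during a restart.
- Irrational constants are forbidden.

In [BGP17] these obstacles are overcome with a calculus of computable functions. It involves five equivalent notions of computation and closure under composition, iteration, mixing and limits. It also needs exact rounding and decoding functions, and a separate elimination of irrational constants.

We replace this calculus by a vote. The simulated machine never writes the output $z$. It only says whether $z$ is below or above $f(x)$, and $z$ moves accordingly at a speed that the machine cannot influence.

Successive runs read $x$ on shifted grids, so only a few of them fail. A failed run pushes $z$ the wrong way by a limited amount, and the other runs outweigh it. Failures need not be repaired or even detected, and the output need not be held during a restart.

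### 2.3 Related work

The closest earlier work is [BGP17] with its companions. We also borrow the following devices.

- Iterating a map with two variables that take turns is due to Branicky [Bra95]. Analytic versions appear in [GCB08], along with the standard replacement of $\sin$, $\cos$ and $\tanh$ by new variables.
- Stacks are stored in a Cantor set as in [SS95]. Our programs are restricted Blum–Shub–Smale machines [BSS89], and their sign amplifier is the Newton–Schulz cubic.
- Restarting with growing precision is used in [BCGH07, BGP16, BGP17].
- Two shifted grids are interpolated in [BGP17]. Lu, Shen, Yang and Zhang [LSYZ21] take a median of shifted copies to remove the inputs on which a neural network fails.
- Making the argument of a sigmoid vanish at time $0$, so that its initial value is rational, is done in the last section of [BGP17].
- Steering by unreliable signs with decreasing gain is in the spirit of stochastic approximation [RM51].
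- The reverse direction is a Taylor method, as in [PG16], with a fixed step and a simple stopping rule.

What we believe to be new is the reduction to a majority of one-bit answers, together with the single explicit system that implements it.

Later work extends the characterization to larger time classes [GG23], to polynomial space [BGGP23, BB24] and to primitive recursion [Bou26a]. The simulation of Turing machines has been formalized in Lean [CH26]. We know of no earlier short proof of Theorem 2.4. We have not examined the proofs of the recent preprint [Bou26b] on polynomial dynamics for P and PSPACE, and its discrete constructions may overlap with ours.

### 2.4 Organization of the remainder of the paper

Section 3 builds the voting program. Section 4 gives the ODE and proves that it converges. Section 5 proves Theorem 2.6, and Section 6 treats P and FP. The error analysis of one run is postponed to Section 7.

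## 3 Encoding Turing machines and comparisons

Everything in this section is exact and takes place in discrete time.

### 3.1 Programs

**Definition 3.1 (Program).** A *program* is a polynomial map $P:\mathbb R^d\times\mathbb R\times\mathbb R^{m+2}\to\mathbb R^d$ with rational coefficients. Its *run* on a sequence of inputs $X^0,X^1,\dots\in\mathbb R^{m+2}$ is
$$u^0=0,\qquad u^{j+1}=P(u^j,\operatorname{sgn}u^j_1,X^j),$$
where $\operatorname{sgn}0=0$. Let $B$ be a box, that is, a product of closed intervals, and let $\sigma=\pm1$. We say that $P$ *answers $\sigma$ on $B$ within $N$* if every run with inputs in $B$ satisfies, for all $j$:

- $\|u^j\|\le N$; ▸ *bounded registers*
- $u^j_1=0$ or $|u^j_1|\ge\frac13$; ▸ *clear tests*
- $\sigma u^j_1\ge\frac13$ if $j\ge N$. ▸ *answer*

The coordinates of $u$ are called *registers*. We write to $u_1$ only in order to make a test or give the answer. Programs can do the following three things.

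**Finite control.** For each control state and each value of $\operatorname{sgn}u_1$, specify a next state and a rational polynomial update of the registers. Store the state as an integer in one more register, with $0$ as the initial state. Lagrange interpolation over the finitely many pairs (state, sign) merges these updates into one polynomial map. To halt is to leave all registers unchanged from then on.

**Turing machines.** A stack of symbols $\omega=\pm1$ fits in one register $\xi$. The empty stack is $0$, and pushing $\omega$ is the update $\xi\leftarrow(2\omega+\xi)/3$. A nonempty stack then has $\frac13\le|\xi|\le1$, and its top symbol is $\operatorname{sgn}\xi$.

Copying $\xi$ to $u_1$ is therefore a clear test, which reveals the top symbol or emptiness. Popping $\omega$ is the update $\xi\leftarrow3\xi-2\omega$. With two stacks, a program runs any Turing machine with polynomial overhead.

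**Comparisons.** Suppose that the tape holds an integer $\nu$ and a number $r\in2^{-\nu}\mathbb Z$ with $|r|\le\nu$. In $\operatorname{poly}(\nu)$ steps the program loads $r$ into a work register $\xi$. It uses $\xi\leftarrow(\xi+\text{bit})/2$ for the fractional part and $\xi\leftarrow\xi\pm1$ for the integer part. It then sets $\xi\leftarrow X_i-\xi$, where $X_i$ is a coordinate of the current input. There are two ways to test the sign of the result.

- A *coarse comparison* copies $\xi$ to $u_1$. The test is clear if $|X_i-r|\ge\frac13$.
- A *fine comparison* first halves $\xi$ $\nu$ times, then applies $\varphi(\xi)=(3\xi-\xi^3)/2$ to it $5\nu$ times, and then copies it to $u_1$. The test is clear and correct if $2^{-\nu}\le|X_i-r|\le2^\nu$.

To see the last claim, note that $4^{-\nu}\le|\xi|\le1$ after the halvings. The map $\varphi$ is odd. It satisfies $\xi\le\varphi(\xi)\le1$ on $[0,1]$ and $\varphi(\xi)\ge\frac{11}8\xi$ on $[0,\frac12]$. Since $(11/8)^5>4$, the final value has the right sign and modulus at least $\frac12$.

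### 3.2 The voting program

Until the end of Section 5.2, we fix a polynomial-time computable and polynomially bounded function $f:D\to\mathbb R$, with $D\subseteq\mathbb R^m$.

Let $Q$ be an increasing integer polynomial that bounds the running time of its machine, and put $\rho(b)=Q(b,b)+1$. We use the machine through the following fact.

> $(*)$ Let $x\in D$ and $\|x\|\le b$. From $b$ and a dyadic vector $r$ with $\|r-x\|\le2^{-\rho(b)}$, one can compute $f(x)$ within $2^{-b}$ in time polynomial in $b$ and the size of $r$.

Indeed, run the machine with precision $b$, and answer query $j$ by rounding $r$ to $2^{-j}\mathbb Z^m$. Only queries $j<\rho(b)$ occur. The answers are valid because $2^{-j-1}+2^{-\rho(b)}\le2^{-j}$.

Fix a power of two $K\ge10m$, and let $J_n=[2\pi n,\,2\pi n+\pi]$. The inputs of our program are $X=(x,s,z)$, where $s$ will be the time and $z$ the current output.

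**Proposition 3.2 (Voting).** *There are a program $P$ and an integer $c\ge1$ with the following property. Let $x\in D$, and let $b\ge\max(1,\|x\|)$ be an integer. Then all but at most $m$ of the integers $n\in\{Kb,\dots,Kb+K-1\}$ are* good*, in this sense: whenever $Z\subseteq[-20n,20n]$ is a closed interval and*
$$\sigma\,(f(x)-z)\ge2^{1-b}\quad\text{for all }z\in Z,$$
*the program answers $\sigma$ on $\{x\}\times J_n\times Z$ within $n^c$.*

*Proof.* The program has four steps.

1. *Read the clock.* For $i=0,1,2,\dots$, compute a dyadic number within $\frac12$ of $2\pi i+\frac{3\pi}2$ and compare $s$ with it coarsely. Stop when $s$ is the smaller. For $s\in J_n$, all these differences exceed $1$ in modulus and the loop stops at $i=n$. Write $n=Kb+j$ with $0\le j<K$.
2. *Locate $x$.* Let $G_j=2^{-\rho(b)}(\mathbb Z+j/K)$. For each coordinate $x_i$, do a binary search among the points of $G_j\cap[-b-1,b+1]$, using fine comparisons. This gives a dyadic vector within $2^{-\rho(b)}$ of $x$.
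3. *Evaluate.* Use $(*)$ to compute $\tilde f$ with $|\tilde f-f(x)|\le2^{-b}$.
4. *Vote.* Compare $z$ with $\tilde f$ finely, negate $u_1$ so that it has the sign of $\tilde f-z$, and halt.

The grids $G_0,\dots,G_{K-1}$ partition $(2^{-\rho(b)}/K)\mathbb Z$. So each coordinate of $x$ is closer than $2^{-\rho(b)}/(2K)$ to at most one of them. For all but at most $m$ values of $j$, no coordinate is that close to $G_j$. Consider such a $j$.

The differences tested in step 2 have modulus at least $2^{-\rho(b)}/(2K)$. In step 4 we have $\sigma(\tilde f-z)\ge2^{-b}$. All the numbers involved have modulus at most $\operatorname{poly}(n)$, and those on the tape have $\operatorname{poly}(n)$ bits. Taking $\nu$ to be a suitable polynomial in $n$ therefore makes every fine comparison clear and correct.

The program halts after $\operatorname{poly}(n)$ steps with $\sigma u_1\ge\frac12$, and its registers stay bounded by $\operatorname{poly}(n)$. Since $n\ge10$, both bounds are at most $n^c$ for a fixed $c$. ∎

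For the other values of $n$ we claim nothing about the program.

## 4 The differential equation

### 4.1 The system

Let $H(\xi)=\frac12(1+\tanh\xi)$. Then $H(\xi)\ge\frac12$ for $\xi\ge0$, and
$$H(-\xi)=1-H(\xi)\le e^{-2\xi}.$$

Take $P$ and $c$ from Proposition 3.2 and put $a=2c+1$. In this section the time variable is $s\ge0$. Define a gain $\lambda$, a clock $\theta$, and two rates $\alpha,\beta$ by
$$\lambda=s^{3a},\qquad\theta=s^a(1-\cos s),$$
$$\alpha=\lambda H\big(\lambda(\sin\theta-\tfrac12)\big),\qquad\beta=\lambda H\big(\lambda(-\sin\theta-\tfrac12)\big).$$
Define also a cut-off $S(\xi)=\xi\,H\big(\lambda(s^a-\xi^2)\big)$.

The unknowns are $u\in\mathbb R^d$, $v\in\mathbb R^{d+m+3}$ and $z\in\mathbb R$, all zero at $s=0$. Given $x\in\mathbb R^m$ and a parameter $T\ge1$, the system is
$$
\begin{aligned}
u'&=\alpha\,(U-u), & U&=H\big(\lambda(\theta-5)\big)\,P(v),\\
v'&=\beta\,(V-v), & V&=\big(S(u_1),\dots,S(u_d),\ \tanh(\lambda u_1),\ x,\ s,\ z\big),\\
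z'&=e^{-s/T}\,(1+\sin s)\,\tanh(\lambda u_1).
\end{aligned}\tag{1}
$$

We call the interval $[2\pi n,2\pi(n+1)]$ *round $n$*. During its first half $J_n$, the clock $\theta$ climbs from $0$ to a large value. While $\theta\le\pi$, the first factor of $U$ resets $u$ to $0$. After that, $u$ and $v$ take turns, and each period of $\sin\theta$ performs one step of $P$.

The weight $1+\sin s$ makes the first half of a round count for more than the second, so the second half needs no analysis. The cut-off $S$ prevents failed runs from blowing up.

### 4.2 Basic properties

**Lemma 4.1 (Relaxation).** *Suppose that $y'=\gamma(s)\,(g(s)-y)$ on $[s_0,s_1]$, with $\gamma\ge0$ and $\gamma,g$ continuous. Let $A=\int_{s_0}^{s_1}\gamma$. Then*
$$y(s_1)=e^{-A}y(s_0)+(1-e^{-A})\,\bar g$$
*for some $\bar g$ in the convex hull of the values of $g$. Moreover $\|y(s_1)\|\le\|y(s_0)\|+\int_{s_0}^{s_1}\gamma\|g\|$.*

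*Proof.* We have $y(s_1)=e^{-A}y(s_0)+\int_{s_0}^{s_1}\gamma(s)e^{-\int_s^{s_1}\gamma}g(s)\,ds$. The weight multiplying $g$ lies between $0$ and $\gamma$, and its integral is $1-e^{-A}$. ∎

**Lemma 4.2 (Growth).** *The solution of (1) exists for all $s\ge0$, and $|z|\le2\min(s,T)$. The vectors $u,v,U,V$ are bounded by a polynomial in $\|x\|$ and $s$ that does not depend on $T$.*

*Proof.* The bound on $z$ follows from $|z'|\le2e^{-s/T}$.

If $\xi^2\le2s^a$, then $\lambda|S(\xi)|\le\lambda\sqrt{2s^a}$. Otherwise $\lambda|S(\xi)|\le\lambda|\xi|e^{-\lambda\xi^2}\le\sqrt\lambda$. Hence $\beta\|V\|\le\lambda\|V\|\le\operatorname{poly}(\|x\|,s)$, whatever the value of $u$.

Lemma 4.1 now bounds $v$ by a polynomial. This bounds $U$, then $u$ by the same lemma, and finally $V$. These bounds rule out blow-up in finite time. ∎

**Proposition 4.3 (One round).** *There is an integer $n_0\ge1$, independent of $x$ and $T$, with the following property. Let $n\ge\max(n_0,\|x\|)$, and suppose that $P$ answers $\sigma$ on the box $B=\{x\}\times J_n\times z(J_n)$ within $n^c$. Then*
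$$\sigma\tanh(\lambda u_1)\ge\tfrac9{10}\qquad\text{on }[2\pi n+\tfrac1{10},\ 2\pi n+\pi].$$

The proof is in Section 7.

### 4.3 Convergence by majority

**Proposition 4.4 (Convergence).** *There is a polynomial $T=T(x)\ge1$ with integer coefficients such that, for all $x\in D$ and $s\ge T$,*
$$|z(s)-f(x)|\le Te^{-s/T}.$$

*Proof.* Put $\ell=2\pi K$ and $b_0=\lceil\|x\|\rceil+n_0$. Since $f$ is polynomially bounded, we can choose an integer $C$ such that
$$T:=C\Big(1+\sum_ix_i^2\Big)^C\ \ge\ 30\,\big(|f(x)|+\ell b_0\big)\qquad\text{for all }x\in D.$$

*Block $b$* is the interval $[\ell b,\ell(b+1)]$. It consists of the rounds $Kb,\dots,Kb+K-1$. Let
$$\varepsilon_b=e^{-\ell b/T},\qquad E_b=|z(\ell b)-f(x)|.$$
Then $\varepsilon_b\ge2^{-b}$ and $\varepsilon_{b+1}\ge(1-\ell/T)\,\varepsilon_b\ge\varepsilon_b/2$. The weight $1+\sin s$ has integral $\ell$ over a block, so $z$ moves by at most $\ell\varepsilon_b$ during block $b$.

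We prove by induction that
$$E_b\le\tfrac T7\,\varepsilon_b\qquad\text{for all }b\ge b_0.\tag{2}$$
This holds for $b=b_0$, because $E_{b_0}\le|f(x)|+\ell b_0\le T/30$ and $\varepsilon_{b_0}\ge\frac12$. Assume that it holds for $b$. There are two cases.

- **If $E_b<(\ell+2)\varepsilon_b$,** then $E_{b+1}\le(2\ell+2)\varepsilon_b\le(4\ell+4)\varepsilon_{b+1}\le\frac T7\varepsilon_{b+1}$. Here we used $T\ge30\ell$ and $\ell\ge14$.

- **If $E_b\ge(\ell+2)\varepsilon_b$,** let $\sigma$ be the sign of $f(x)-z(\ell b)$. Throughout the block,
$$\sigma\,(f(x)-z)\ge2\varepsilon_b\ge2^{1-b}.$$
Also $|z|\le2s\le20n$ on $J_n$. So Propositions 3.2 and 4.3 apply to every good round of the block.

  Consider the integral of $(1+\sin s)\,\sigma\tanh(\lambda u_1)$ over one round. The interval in Proposition 4.3 carries weight $W\ge\pi+2-\frac15$, out of a total of $2\pi$. A good round therefore contributes at least $\frac9{10}W-(2\pi-W)\ge3$. Any other round contributes at least $-2\pi\ge-7$. The integral over the block is thus at least $3(K-m)-7m\ge2K$.

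  On the block, $e^{-s/T}$ differs from $\varepsilon_b$ by at most $\varepsilon_b\ell/T$. Hence $z$ moves in the direction $\sigma$ by at least
$$(2K-\ell^2/T)\,\varepsilon_b\ge K\varepsilon_b\ge\tfrac\ell7\,\varepsilon_b.$$
Since $z$ does not cross $f(x)$, we get $E_{b+1}\le\frac{T-\ell}7\varepsilon_b\le\frac T7\varepsilon_{b+1}$.

This proves (2). Any $s\ge T$ lies in a block $b\ge b_0$, and there
$$|z(s)-f(x)|\le(\tfrac T7+\ell)\,\varepsilon_b\le T\varepsilon_{b+1}\le Te^{-s/T}.\qquad∎$$

## 5 A characterization of Computable Analysis

We now prove Theorem 2.6, and with it Theorem 2.4.

### 5.1 A polynomial system with rational coefficients

**Proposition 5.1 (Polynomial form).** *There is a system $y'=p(y)$ with rational coefficients, whose initial condition consists of $x$ together with zeros and ones, with the following properties for $x\in D$.*

- *The solution exists on $[0,\infty)$, and $\|y(t)\|\le\operatorname{poly}(\|x\|,t)$.*
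- *One component equals $t$, and $m$ components are constantly equal to $x$.*
- *The first component $z$ satisfies $|z|\le2T(x)$, and $|z(t)-f(x)|\le T(x)e^{-t}$ for $t\ge1$.*

*Proof.* In (1), substitute $s=T(x)\,t$. This multiplies the right-hand sides by the polynomial $T(x)$ and turns $e^{-s/T}$ into $e^{-t}$. Add variables for $x$, $t$ and $e^{-t}$, whose derivatives are $0$, $1$ and $-e^{-t}$. Add one more variable for each of
$$\sin s,\quad\cos s,\quad\sin\theta,\quad\cos\theta,\quad\tanh\big(\lambda(\pm\sin\theta-\tfrac12)\big),$$
$$\tanh\big(\lambda(\theta-5)\big),\quad\tanh(\lambda u_1),\quad\tanh\big(\lambda(s^a-u_i^2)\big)\quad(1\le i\le d).$$

The derivatives of $u,v,z$ are now rational polynomials in the variables. So are the derivatives of the listed functions, taken in the order given, by the chain rule and the identity $\tanh'=1-\tanh^2$.

Every argument in the list vanishes at $t=0$, so these variables start at $0$ or $1$. They are also bounded by $1$. The claims now follow from Lemma 4.2 and Proposition 4.4. ∎

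### 5.2 Direct direction of Theorem 2.6

For a vector-valued function, run one system from Proposition 5.1 for each coordinate, side by side, and list the outputs first. There is then a polynomial $\bar T\ge1$ such that the error is at most $e^{-\mu}$ for all $t\ge\mu+\bar T(\|x\|)$.

It remains to pass from time to length. The component $t$ gives $\|y'\|\ge1$. So $\operatorname{len}_y(t)\ge t$, and the length is strictly increasing. Since $y$ is polynomially bounded, so is $y'=p(y)$, and hence $\operatorname{len}_y(t)\le\Pi(\|x\|,t)$ for some polynomial $\Pi$. It follows that, for every $\tau\ge0$,
$$\operatorname{len}_y(t)\ge\Pi(\|x\|,\tau)\quad\Longrightarrow\quad t\ge\tau.\tag{3}$$
We may therefore take $\Lambda(\|x\|,\mu)=\Pi\big(\|x\|,\,\mu+\bar T(\|x\|)\big)$. ∎

### 5.3 Reverse direction of Theorem 2.6

We must follow a solution until it is long enough, but there is no need to compute its length. It suffices to stop as soon as either the time or the norm is large.

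**Lemma 5.2 (Solving polynomial ODEs).** *Fix polynomial maps $p,q$ with polynomial-time computable coefficients. Suppose that the solution of $y(0)=q(x)$, $y'=p(y)$ exists on $[0,\infty)$ and that $\operatorname{len}_y(t)\ge t$ for all $t$. Given an oracle for $x$ and integers $\Lambda,n\ge1$, one can compute in time $\operatorname{poly}(\|x\|,\Lambda,n)$ a dyadic vector within $2^{-n}$ of $y(t^*)$, for some $t^*$ with $\operatorname{len}_y(t^*)\ge\Lambda$.*

*Proof.* Turn the coefficients of $p$ into additional constant variables. This does not change the length, and it lets us assume that $p$ is rational. The vector $y(0)$ can be computed within $2^{-k}$ in time $\operatorname{poly}(\|x\|,k)$.

Compute an integer $R$ with $\|y(0)\|+\Lambda+1\le R\le\|y(0)\|+\Lambda+4$. Compute an integer $M=\operatorname{poly}(R)$ that bounds both $\|p\|$ and the Lipschitz constant of $p$ on the complex polydisc of radius $R+2$. Put $h=1/(2M)$ and $k=2M\Lambda+n+2$.

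*One step.* Let $\|Y\|\le R+1$. The solution $\phi(\tau,Y)$ starting at $Y$ is holomorphic for $|\tau|<1/M$ and stays within $1$ of $Y$. By Cauchy's estimates, its $j$-th Taylor coefficient has norm at most $M^j$ for $j\ge1$. Its Taylor polynomial of degree $k$ therefore approximates $\phi(h,Y)$ within $2^{-k}$. By Grönwall's inequality, $\phi(h,\cdot)$ is $2$-Lipschitz on these $Y$.

The $j$-th Taylor coefficient is $p_j(Y)/j!$, where $p_0(Y)=Y$ and $p_{j+1}=Dp_j\cdot p$. The polynomial $p_j$ has a fixed number of variables, degree $O(j)$, and coefficients of $O(j\log j)$ bits. So the Taylor polynomial can be evaluated exactly at a dyadic $Y$ in polynomial time.

*The algorithm.* Take a dyadic $Y_0$ within $2^{-k}$ of $y(0)$. To get $Y_{i+1}$, evaluate the Taylor polynomial from $Y_i$ at $h$ and round to $k$ binary places. Stop at the first $i$ with $ih\ge\Lambda$ or $\|Y_i\|\ge R$, and output $Y_i$. There are at most $2M\Lambda$ steps.

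Let $e_i=\|Y_i-y(ih)\|$. If the algorithm has not stopped at $i$ and $e_i\le1$, then $Y_i$ and $y(ih)$ both have norm at most $R+1$. Hence $e_{i+1}\le2e_i+2^{1-k}$. By induction, $e_i\le(3\cdot2^i-2)2^{-k}\le2^{-n}$ up to and including the last index.

Let $t^*=ih$ at that index. Either $t^*\ge\Lambda$, or $\|y(t^*)\|\ge R-1\ge\|y(0)\|+\Lambda$. In both cases $\operatorname{len}_y(t^*)\ge\Lambda$. ∎

Now let $f$ be poly-length-computable. By enlarging $\Lambda$, we may assume that it has positive integer coefficients.

At the time when the length equals $\Lambda(\|x\|,0)$, the output is within $1$ of $f(x)$. Therefore $\|f(x)\|\le\|q(x)\|+\Lambda(\|x\|,0)+1$, and $f$ is polynomially bounded.

To approximate $f(x)$, use the oracle to find an integer $b$ with $\|x\|\le b\le\|x\|+2$. Apply Lemma 5.2 with length $\Lambda(b,n+1)$ and precision $2^{-n-1}$. The total error is at most $e^{-n-1}+2^{-n-1}\le2^{-n}$. This completes the proof of Theorem 2.6. ∎

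## 6 A characterization of P and FP

An oracle for $\psi(w)$ determines $w$ in polynomial time. Round the second coordinate to get $|w|$. Then round $k^{|w|}$ times the first coordinate to get an integer whose digits are the letters of $w$.

### 6.1 Direct direction of Theorem 2.2

Let $\mathcal L\in\mathrm P$. Put $\sigma=1$ if $w\in\mathcal L$ and $\sigma=-1$ otherwise, and define $f(\psi(w))=2\sigma$ on $D=\psi(\Gamma^*)$. This function is bounded and polynomial-time computable.

Take the system of Proposition 5.1 for $f$, and write $T=T(\psi(w))$. Then $|z|\le2T$ at all times, and $\sigma z\ge1$ for $t\ge T$. To make the decision irreversible, add two variables:
$$h(0)=1,\quad h'=-4T^2h^2,\qquad\qquad\zeta(0)=0,\quad\zeta'=t\,h\,z.$$
The system is still polynomial with rational coefficients, its solution is polynomially bounded, and $h=1/(1+4T^2t)$.

- For $t\le T$, the bound $th\le1/(4T^2)$ gives $|\zeta|\le\frac12$.
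- For $t\ge T$, we have $\sigma\zeta'\ge th\ge1/(5T^2)$.

So $|\zeta|$ can reach $1$ only after time $T$, and only with $\sigma\zeta\ge1$. From then on $\sigma\zeta$ keeps increasing. Moreover, $\sigma\zeta\ge1$ for all $t\ge T+8T^2$.

Take $\zeta$ as the first component. The argument leading to (3) turns this polynomial time bound into a polynomial length bound, and it also gives $\operatorname{len}_y(t)\ge t$. ∎

### 6.2 Reverse direction of Theorem 2.2

Enlarge $\Lambda$ so that it has positive integer coefficients. Given $w$, apply Lemma 5.2 to $x=\psi(w)$ with length $\Lambda(|w|)$ and $n=1$. At the resulting time, $y_1\ge1$ if $w\in\mathcal L$ and $y_1\le-1$ otherwise. The sign of the computed first coordinate decides membership. ∎

### 6.3 Functions on words

**Corollary 6.1 (Characterization of FP).** *A function $F:\Gamma^*\to\Gamma^*$ is in* FP *if and only if the map $\psi(w)\mapsto\psi(F(w))$ is poly-length-computable.*

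*Proof.* Words and their encodings can be converted into each other in polynomial time, and $\|\psi(w)\|=|w|$. So $F\in\mathrm{FP}$ exactly when this map is polynomial-time computable and polynomially bounded. Apply Theorem 2.6. ∎

The same proof works for any injective assignment of base-$k$ digits to the letters.

## 7 Missing proof: simulating one round

*Proof of Proposition 4.3.* All implied constants depend only on $P$ and $c$, and $n$ is taken large in terms of them. On $J_n$ we have $\lambda=\Theta(n^{3a})$. By Lemma 4.2, the vectors $u,v,U,V$ and $P(v)$ have norm $n^{O(1)}$ there.

**Phases.** On $J_n$, the clock $\theta$ increases from $0$, and both $\theta$ and $\theta'$ are $O(n^a)$. *Phase $k$* is the part of $J_n$ where $k\pi\le\theta\le(k+1)\pi$. There are $O(n^a)$ phases, and all are complete except possibly the last.

In an even phase $\sin\theta\ge0$, so $\beta\le\lambda e^{-\lambda}$. We say that $v$ *rests* and that $u$ is *active*, with *target* $U$. If the phase is complete, then $\sin\theta\ge\frac12$ for a time $\Omega(n^{-a})$. During that time $\alpha\ge\lambda/2$, so $\int\alpha=\Omega(n^{2a})$ over the phase. In odd phases the roles are exchanged: $u$ rests and $v$ is active, with target $V$.

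Put $\delta=\exp(-n^{a+1})$. Since $2a>a+1$, any quantity of the form $n^{O(1)}e^{-\Omega(n^{2a})}$ is at most $\delta$. Lemma 4.1 therefore gives two facts.

- **(Hold)** During a phase, the resting vector stays within $\delta$ of its value at the start of the phase.
- **(Track)** At the end of a complete phase, the active vector is within $\delta$ of the convex hull of the values its target took during the phase.

**Following the run.** Let $\eta_k=n^{C(k+1)}\delta$, where $C$ is a sufficiently large constant. Since $k=O(n^a)$, we have
$$\eta_k\le\exp\big(O(n^a\log n)-n^{a+1}\big)\le\tfrac1{100}$$
for every phase $k$.

We choose inputs $X^0,X^1,\dots\in B$ one at a time. Let $u^j$ be the corresponding run of $P$, and let $v^j=(u^j,\operatorname{sgn}u^j_1,X^j)$. We prove by induction that, for complete phases,
$$\|u-u^j\|\le\eta_{2j}\ \text{ at the end of phase }2j,\qquad\|v-v^j\|\le\eta_{2j+1}\ \text{ at the end of phase }2j+1.$$

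- **Phase $0$.** Here $\theta\le\pi$, so $\|U\|\le e^{-2\lambda}\|P(v)\|\le\delta$. By (Track), $u$ ends within $2\delta\le\eta_0$ of $u^0=0$, whatever happened in earlier rounds.

- **Phase $2j+1$.** By (Hold), $\|u-u^j\|\le2\eta_{2j}$ throughout the phase. Hence $u_i^2\le(n^c+1)^2\le s^a-1$, which gives $|S(u_i)-u_i|\le\delta$. Since $\tanh$ is $1$-Lipschitz and the test on $u^j_1$ is clear,
$$|\tanh(\lambda u_1)-\operatorname{sgn}u^j_1|\le2\lambda\eta_{2j}+\delta.$$
Finally, $(x,s,z)\in B$. So $V$ stays within $n^{O(1)}\eta_{2j}$ of the box $\{(u^j,\operatorname{sgn}u^j_1)\}\times B$. This box is convex, so by (Track) $v$ ends within $\eta_{2j+1}$ of one of its points. We take that point as $v^j$, which defines $X^j$.

- **Phase $2j+2$.** By (Hold), $\|v-v^j\|\le2\eta_{2j+1}$ throughout the phase. Within distance $1$ of $v^j$, the polynomial $P$ has Lipschitz constant $n^{O(1)}$. Since $\theta\ge2\pi$, the factor $H(\lambda(\theta-5))$ is within $e^{-2\lambda}$ of $1$. So $U$ stays within $n^{O(1)}\eta_{2j+1}\le\eta_{2j+2}/2$ of $P(v^j)=u^{j+1}$. By (Track), $u$ ends within $\eta_{2j+2}$ of $u^{j+1}$.

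The estimates that hold throughout a phase are also valid in a final incomplete phase.

**Reading the answer.** Let $j\ge n^c$, so that $\sigma u^j_1\ge\frac13$ and $\sigma u^{j+1}_1\ge\frac13$. The estimates above give $\sigma u_1\ge\frac14$ throughout phase $2j+1$, and $\sigma U_1\ge\frac14$ throughout phase $2j+2$. By Lemma 4.1, the inequality $\sigma u_1\ge\frac14$ persists during phase $2j+2$ as well.

Thus $\sigma u_1\ge\frac14$ at every point of $J_n$ where $\theta\ge(2n^c+1)\pi$. On $[2\pi n+\frac1{10},\,2\pi n+\pi]$ we have $\theta\ge n^a(1-\cos\frac1{10})$, which exceeds $(2n^c+1)\pi$ because $a>c$. On this interval, therefore,
$$\sigma\tanh(\lambda u_1)\ge\tanh(\lambda/4)\ge\tfrac9{10}.\qquad∎$$
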